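\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{times}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\ep}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\PP}{\mathcal{P}}
\begin{document}
\title[Dispersive Flow]{An elementary energy method for a third order dispersive flow into almost Hermitian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We give a short, self-contained proof of the theorem of Chihara and Onodera on the local solvability of a third order dispersive flow for closed curves in a compact almost Hermitian manifold. The derivative lost because the almost complex structure is not parallel is recovered by adding one explicit lower order term to the highest covariant derivative. No pseudodifferential operator is needed, and a single linear energy identity gives both the a priori bounds and uniqueness. The proof allows the third order coefficient to vanish, and it requires one derivative less of the initial curve.
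\end{abstract}
\maketitle

\section{Introduction}
\label{section:introduction}
Throughout this paper $(N,J,h)$ is a compact almost Hermitian manifold, $\TT=\RR/\mathbb{Z}$, and $a$, $b$ are real numbers. We study mappings $u(t,x)$ with values in $N$ that satisfy
\begin{alignat}{2}
u_t&=X(u):=a\nabla_x^2u_x+J_u\nabla_xu_x+b\,h(u_x,u_x)u_x
&\quad&\text{in}\quad\RR\times\TT,
\label{equation:pde}
\\
u(0,x)&=u_0(x)
&&\text{in}\quad\TT.
\label{equation:data}
\end{alignat}
Here $\nabla_x$ is the covariant derivative along $u$ given by the Levi-Civita connection of $h$. For $N=\mathbb{S}^2$, this family of equations contains the vortex filament models of Da Rios \cite{darios} ($a=b=0$) and of Fukumoto and Miyazaki \cite{FM} ($b=a/2$).

For K\"ahler targets, local solutions were obtained by Koiso \cite{koiso} when $a=b=0$, and by Onodera \cite{onodera1} for the third order equation. Without the K\"ahler condition, the equation for $\nabla_x^ku_x$ contains the term $k(\nabla_xJ_u)\nabla_x^{k+1}u_x$. Its coefficient is skew-symmetric, so integration by parts does not remove the extra derivative. For curves parametrized by $\RR$, Onodera \cite{onodera3} absorbed this term by the local smoothing effect, which is not available on $\TT$. Chihara \cite{chihara} removed it for Schr\"odinger maps by a pseudodifferential transformation on the pullback bundle. Chihara and Onodera \cite{CO} then solved \eqref{equation:pde}--\eqref{equation:data} with another such transformation. Their operator is assembled from charts of $N$, is handled by a calculus for nonsmooth symbols, and contains the factor $1/a$. For approximate solutions and for uniqueness they refer to \cite{onodera1}.

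Our aim is to prove their theorem by the product rule and integration by parts. By Nash's theorem \cite{nash}, we may regard $(N,h)$ as a Riemannian submanifold of some $\RR^d$. As in \cite{CO}, $H^{k+1}(\TT;TN)$ consists of the $N$-valued elements of $H^{k+1}(\TT;\RR^d)$, with the induced topology. The size of such a curve is measured by
$$
\lVert u\rVert_{H^{k+1}}^2=\sum_{l=0}^k\int_\TT h(\nabla_x^lu_x,\nabla_x^lu_x)\,dx.
$$

\begin{theorem}
\label{theorem:main}
Let $a,b\in\RR$, let $k\geqslant3$ be an integer, and let $u_0\in H^{k+1}(\TT;TN)$. Then \eqref{equation:pde}--\eqref{equation:data} has exactly one solution $u\in C([-T,T];H^{k+1}(\TT;TN))$, where $T>0$ depends only on $(N,J,h)$, $a$, $b$ and an upper bound for $\lVert u_0\rVert_{H^4}$.
\end{theorem}

This contains \cite[Theorem~1]{CO}, in which $k\geqslant4$ and $T$ depends on the $H^5$-norm.

The proof rests on two observations. The first is that the derivative loss disappears when $\nabla_x^ku_x$ is replaced by
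\begin{equation}
W_k=\nabla_x^ku_x+kB\nabla_x^{k-1}u_x,
\qquad
B=
\begin{cases}
\dfrac{1}{3a}J_u&\text{if } a\ne0,\\[2mm]
-\dfrac12J_u(\nabla_xJ_u)&\text{if } a=0.
\end{cases}
\label{equation:W}
\end{equation}
The second is that the tangential part of the difference of two solutions satisfies the linearized equation up to a quadratic error, which interpolation controls. Uniqueness then follows from the energy identity already used for existence, with no analysis of the second fundamental form.

These arguments owe the following to earlier work. Formally, $W_k=(1+kB\nabla_x^{-1})\nabla_x^ku_x$. For $a\ne0$ this agrees to leading order with the transformation in \cite{CO}, and the endomorphism $J_u(\nabla_xJ_u)$ occurs in \cite{chihara}. Realizing a gauge transformation of negative order through lower covariant derivatives is a device that Onodera \cite{onodera4,onodera5} used for fourth order flows into K\"ahler manifolds. It is related to Kwon's modified energy \cite{kwon}. Our parabolic approximation is that of \cite{onodera1,chihara}, and we include its proof. The argument for continuity in time is the standard one, also used in \cite{CO}. Differences of solutions are estimated in $H^1$ in \cite{onodera1,chihara}, and intrinsically, for Schr\"odinger maps, in \cite{mcgahagan,SW}. Viewing a difference as an approximate solution of the linearized equation is a familiar idea for quasilinear problems.

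Section~\ref{section:linear} gives the energy identity and two commutator formulas for a linear operator along $u$. Section~\ref{section:proof} deduces Theorem~\ref{theorem:main} from them.

\section{An Auxiliary Linear Operator}
\label{section:linear}
Let $u(t,x)$ be a smooth family of closed curves in $N$. We write $\nabla=\nabla_x$ and $J=J_u$, and we denote the $L^2(\TT)$ inner product and norm by $(\cdot,\cdot)$ and $\lVert\cdot\rVert$. If $A$ is a field of endomorphisms along $u$, then $A'=[\nabla,A]$ is its covariant derivative. Products of operators are compositions, so that $\nabla J\nabla Y=\nabla(J\nabla Y)$. With $R$ the curvature tensor of $N$, we have
\begin{equation}
\nabla_tu_x=\nabla u_t,
\qquad
[\nabla_t,\nabla]=R(u_t,u_x).
\label{equation:ricci}
\end{equation}
For $\ep\geqslant0$ define
\begin{gather*}
\PP_\ep=\nabla_t+\ep\nabla^4-a\nabla^3-\nabla J\nabla-S\nabla,
\\
SY=aR(Y,u_x)u_x+b\,h(u_x,u_x)Y+2b\,h(u_x,Y)u_x.
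\end{gather*}
By the symmetries of $R$, the endomorphism $S$ is symmetric.

\begin{proposition}
\label{theorem:energy}
Every smooth vector field $Y$ along $u$ satisfies
\begin{equation}
\frac12\frac{d}{dt}\lVert Y\rVert^2+\ep\lVert\nabla^2Y\rVert^2
=(\PP_\ep Y,Y)-\frac12(S'Y,Y).
\label{equation:energy}
\end{equation}
\end{proposition}

\begin{proof}
Since $\nabla$ and $J$ are skew-symmetric, so are $\nabla^3$ and $\nabla J\nabla$. Since $S$ is symmetric, $2(S\nabla Y,Y)=-(S'Y,Y)$.
\end{proof}

For $\ep=0$, the same proof gives \eqref{equation:energy} for almost every $t$ if $u$, $Y$ and $Y_t$ are merely bounded in $H^4$, $H^3$ and $L^2$, respectively.

The next lemma explains the choice of $B$: the terms $J'\nabla^2$ in its two formulas have opposite signs.

\begin{lemma}
\label{theorem:commutator}
With $B$ as in \eqref{equation:W},
\begin{align}
[\PP_\ep,\nabla]&=J'\nabla^2+(J''+S')\nabla+R(u_t,u_x),
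\label{equation:comm1}
\\
[\PP_\ep,B]&=-J'\nabla^2-B_1\nabla-B_0+(\nabla_tB)+\ep[\nabla^4,B],
\label{equation:comm2}
\end{align}
where $B_1=3aB''+2JB'+[J'+S,B]$ and $B_0=aB'''+(JB')'+SB'$.
\end{lemma}

\begin{proof}
The product rule and \eqref{equation:ricci} give \eqref{equation:comm1}. The product rule also gives
$$
[a\nabla^3+\nabla J\nabla+S\nabla,B]=(3aB'+[J,B])\nabla^2+B_1\nabla+B_0.
$$
It remains to check that
\begin{equation}
3aB'+[J,B]=J'.
\label{equation:key}
\end{equation}
This is clear for $B=J/(3a)$. If $a=0$, differentiating $J^2=-1$ gives $J'J=-JJ'$, and hence $[J,B]=\frac12J'+\frac12JJ'J=J'$.
\end{proof}

Both solutions of \eqref{equation:key} have a simple meaning. For $a\ne0$ we are completing the cube, since $a(\nabla+B)^3$ equals $a\nabla^3+\nabla J\nabla$ up to an operator of order one. For $a=0$, $\nabla+B$ is the classical first canonical Hermitian connection (see \cite{gauduchon}), for which $J$ is parallel.

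\section{Proof of Theorem~\ref{theorem:main}}
\label{section:proof}
We write $H^s=H^s(\TT;\RR^d)$, with norm $\lVert\cdot\rVert_s$. For a curve $u$ in $N$ put
$$
V_j=\nabla^ju_x,
\qquad
m_j=\max\{1,\lVert V_0\rVert,\dots,\lVert V_j\rVert\}.
$$
Applying the Sobolev inequality to $\lvert V_j\rvert$, and using $\lVert V_j\rVert^2=-(V_{j-1},V_{j+1})$, we get
\begin{equation}
\lVert V_j\rVert_{L^\infty}\leqslant2m_{j+1}\quad(j\geqslant0),
\qquad
m_j^2\leqslant m_{j-1}m_{j+1}\quad(j\geqslant1).
\label{equation:m}
\end{equation}

Fix a smooth map $\pi:\RR^d\to\RR^d$ that is the nearest point projection on a tubular neighborhood of $N$. For $y\in N$, $\Pi(y)=d\pi(y)$ is the orthogonal projection onto $T_yN$. A vector field $Y$ along $u$ satisfies $\nabla Y=\Pi(u)Y_x=Y_x-\Pi(u)_xY$. By induction,
\begin{equation}
V_j=\p_x^{j+1}u+\Psi_j(u),
\label{equation:gauss}
\end{equation}
where $\Psi_j(u)$ is a polynomial in $u_x,\dots,\p_x^ju$ whose coefficients are smooth functions of $u$. Each of its monomials contains at most $j+1$ derivatives in total. A bound for $m_j$ controls $V_0,\dots,V_{j-1}$ in $L^\infty$. By \eqref{equation:gauss} it therefore controls $u$ in $C^j$, and then in $H^{j+1}$. Conversely, a bound in $H^{j+1}\subset C^j$ controls $m_j$.

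Using \eqref{equation:gauss}, we write $X(u)$ as a polynomial of the same kind, with at most three derivatives in each monomial. We extend all coefficients smoothly from $N$ to $\RR^d$ and put
$$
\tilde X(v)=X(\pi(v))\qquad\text{for}\quad v:\TT\to\RR^d.
$$

We approximate \eqref{equation:pde}--\eqref{equation:data} by
\begin{equation}
u_t=-\ep V_3+X(u),\qquad u(0)=u_0,\qquad 0<\ep\leqslant1.
\label{equation:pde-ep}
\end{equation}

\begin{lemma}
\label{theorem:parabolic}
Let $k\geqslant3$ and $u_0\in H^{k+1}(\TT;TN)$. Then \eqref{equation:pde-ep} has an $N$-valued solution $u^\ep\in C([0,T_\ep);H^{k+1})$ that is smooth for $t>0$. If $T_\ep<\infty$, then $u^\ep$ is unbounded in $H^{k+1}$.
\end{lemma}

\begin{proof}
Consider the $\RR^d$-valued problem
$$
v_t+\ep v_{xxxx}=\tilde X(v)-\ep\Psi_3(\pi(v)),\qquad v(0)=u_0.
$$
For real $s\geqslant4$, the right hand side is a map $H^s\to H^{s-3}$ that is Lipschitz on bounded sets. By Fourier series, $e^{-\ep t\p_x^4}$ gains $\sigma$ derivatives with norm $O(t^{-\sigma/4})$ as $t\downarrow0$. Taking $\sigma=3$ and applying the contraction principle to Duhamel's formula, we obtain a maximal solution $v\in C([0,T_\ep);H^{k+1})$, which is unbounded if $T_\ep<\infty$. With $\sigma=7/2$, the same formula shows that $v$ gains half a derivative for $t>0$. Repeating this gives smoothness.

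While $v$ stays in the tubular neighborhood, put $u=\pi(v)$ and $\rho=v-u$. By \eqref{equation:gauss}, $v_t=-\ep\rho_{xxxx}-\ep V_3+X(u)$. The vectors $u_t$, $V_3$ and $X(u)$ are tangent to $N$ at $u$, whereas $\rho$ is normal. Hence
$$
\frac12\frac{d}{dt}\lVert\rho\rVert^2=(v_t,\rho)=-\ep\lVert\rho_{xx}\rVert^2\leqslant0.
$$
Since $\rho(0)=0$, it follows that $v$ never leaves $N$, and so it solves \eqref{equation:pde-ep}.
\end{proof}

All remainders will be made of terms $A(u)(V_{i_1},\dots,V_{i_r})$, where $A$ is a smooth tensor field on $N$ independent of $u$ and $\ep$. Such a term has \emph{order} $\max i_\nu$ and \emph{weight} $\sum(i_\nu+1)$. We write $O_j$ for any finite sum of terms of order at most $j$ and weight at most $j+4$. Applying $\nabla$ raises the weight by one and the order by at most one, so $\nabla O_j=O_{j+1}$. The coefficients $J'$ and $B$ involve only $V_0$ and have weight at most one. The coefficient $S$ involves only $V_0$ and has weight two.

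\begin{lemma}
\label{theorem:remainder}
For $j\geqslant3$ we have $\lVert O_j\rVert\leqslant Cm_j$, where $C$ depends on $u$ only through an upper bound for $m_3$.
\end{lemma}

\begin{proof}
Consider one term, and let $i_1$ be its largest index. Put $s_1=i_1$, and $s_\nu=i_\nu+1$ for $\nu\geqslant2$. Estimating the first factor in $L^2$ and the others in $L^\infty$, we bound the term by a constant times $m_{s_1}\cdots m_{s_r}$. Here $\sum s_\nu\leqslant j+3$. Moreover every $s_\nu\leqslant j$, because $2s_\nu\leqslant j+4$ for $\nu\geqslant2$. If at most one $s_\nu$ exceeds $3$, we are done. Otherwise we merge the factors with $s_\nu>3$ by the inequality $m_pm_q\leqslant m_3m_{p+q-3}$ for $p,q\geqslant3$, which follows from \eqref{equation:m}. What remains is a power of $m_3$ times one factor $m_s$ with $s\leqslant\sum s_\nu-3\leqslant j$.
\end{proof}

We now construct a solution, prove that it is unique, and show that it is continuous in time. The substitution $t\mapsto-t$ replaces $(a,J,b)$ by $(-a,-J,-b)$, and $(N,-J,h)$ is again almost Hermitian. It is therefore enough to construct the solution for $t\geqslant0$.

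\begin{proof}[Construction of a Solution]
Let $u=u^\ep$ and $0<t<T_\ep$. We claim that
\begin{equation}
\PP_\ep V_j=jJ'V_{j+1}+O_j+\ep O_{j+2}\qquad(j\geqslant1).
\label{equation:Vj}
\end{equation}
Differentiating \eqref{equation:pde-ep} once gives $\PP_\ep V_0=-aR(V_1,V_0)V_0$. By \eqref{equation:comm1},
$$
\PP_\ep V_{j+1}=\nabla\PP_\ep V_j+J'V_{j+2}+R(u_t,V_0)V_j+O_{j+1}\qquad(j\geqslant0).
$$
For $j=0$ we have
\begin{align*}
\nabla\PP_\ep V_0&=-aR(V_2,V_0)V_0+O_1,
\\
R(u_t,V_0)V_0&=aR(V_2,V_0)V_0+O_1+\ep O_3,
\end{align*}
which proves \eqref{equation:Vj} for $V_1$. For $j\geqslant1$ we have $R(u_t,V_0)V_j=O_{j+1}+\ep O_{j+3}$, so the claim follows by induction.

Next we apply \eqref{equation:comm2} to $V_{k-1}$. The coefficient $B_1$ has order at most $2$ and weight at most $3$, and $B_0$ has order at most $3$ and weight at most $4$. The coefficient $\nabla_tB$ is linear in $u_t$ and $\nabla u_t$. It is thus a sum of terms of order at most $3$ and weight at most $4$, plus $\ep$ times terms of order at most $4$ and weight at most $5$. Also $[\nabla^4,B]V_{k-1}=O_{k+2}$, and $B\PP_\ep V_{k-1}=O_k+\ep O_{k+2}$ by \eqref{equation:Vj}. Since $k\geqslant3$, we obtain
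$$
\PP_\ep(BV_{k-1})=-J'V_{k+1}+O_k+\ep O_{k+2}.
$$
Adding $k$ times this to \eqref{equation:Vj} with $j=k$ cancels the term $kJ'V_{k+1}$. For $j<k$, the term $J'V_{j+1}$ is already $O_k$. Therefore
\begin{equation}
\PP_\ep Y=O_k+\ep O_{k+2}
\qquad\text{for}\quad Y=V_0,\dots,V_{k-1},W_k.
\label{equation:good}
\end{equation}

Define
$$
E_k=1+\sum_{j=0}^{k-1}\lVert V_j\rVert^2+\lVert W_k\rVert^2.
$$
With constants $c$ independent of $u$ and $\ep$, we have $\lVert W_k-V_k\rVert\leqslant cm_1m_{k-1}$. Since $m_1\leqslant m_{k-1}\leqslant E_k^{1/2}$, this gives
\begin{equation}
m_k^2\leqslant cm_1^2E_k,\qquad E_k\leqslant cm_1^2m_k^2,\qquad m_3\leqslant cE_3.
\label{equation:equivalent}
\end{equation}
In the next three displays, $C$ is independent of $\ep$ and depends on $u$ only through an upper bound for $m_3$. Proposition~\ref{theorem:energy}, \eqref{equation:good} and Lemma~\ref{theorem:remainder} yield
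$$
\frac12\frac{dE_k}{dt}+\ep\lVert\nabla^2W_k\rVert^2\leqslant C(m_k+\ep m_{k+2})m_k.
$$
Because $\nabla^2W_k=V_{k+2}+O_{k+1}$, we also have
$$
m_{k+2}\leqslant\lVert\nabla^2W_k\rVert+Cm_{k+1}
\leqslant\lVert\nabla^2W_k\rVert+C(m_km_{k+2})^{1/2}.
$$
Thus $m_{k+2}\leqslant2\lVert\nabla^2W_k\rVert+Cm_k$. Young's inequality now absorbs the term containing $m_{k+2}$, and we arrive at
\begin{equation}
\frac{dE_k}{dt}\leqslant CE_k.
\label{equation:gronwall}
\end{equation}

We use \eqref{equation:gronwall} first with $3$ in place of $k$. By \eqref{equation:equivalent}, $E_3(u_0)\leqslant M$ for some $M$ determined by a bound for $\lVert u_0\rVert_{H^4}$. As long as $E_3\leqslant2M$, we have $m_3\leqslant2cM$, and so $dE_3/dt\leqslant C_ME_3$. Hence $E_3\leqslant2M$ on $[0,T]\cap[0,T_\ep)$, where $T=(\log2)/C_M$. On this interval $m_3$ is bounded, and \eqref{equation:gronwall} gives
\begin{equation}
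E_k(u^\ep(t))\leqslant e^{Ct}E_k(u_0)
\label{equation:bound}
\end{equation}
with $C$ independent of $\ep$. Consequently $T_\ep>T$, the family $u^\ep$ is bounded in $C([0,T];H^{k+1})$, and $u^\ep_t$ is bounded in $C([0,T];L^2)$.

The embedding $H^{k+1}\subset C^k(\TT)$ is compact. By the Arzel\`a--Ascoli theorem, along some sequence $\ep\downarrow0$,
\begin{equation}
\begin{aligned}
u^\ep&\to u&&\text{in } C([0,T];C^k(\TT)),
\\
u^\ep(t)&\rightharpoonup u(t)&&\text{weakly in } H^{k+1}\text{ for every } t.
\end{aligned}
\label{equation:limit}
\end{equation}
The limit is $N$-valued, and it is bounded and weakly continuous in $H^{k+1}$. Since $X(u^\ep)\to X(u)$ uniformly and $\ep V_3\to0$ in $L^2$, it solves \eqref{equation:pde}--\eqref{equation:data}.
\end{proof}

\begin{proof}[Uniqueness of the Solution]
Let $u$ and $v$ be solutions on an interval that are bounded in $H^4$ and agree at some time. Then $u_t$ and $v_t$ are bounded in $H^1$. Constants below may depend on these bounds, and all covariant derivatives are taken along $u$. Put
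$$
z=v-u,\qquad Z=\Pi(u)z.
$$
By Taylor's formula, $z_t=\tilde X(v)-\tilde X(u)=d\tilde X(u)z+q$. The components of $q$ are sums of products $g\,\p_x^iz^\alpha\,\p_x^jz^\beta$ with $i+j\leqslant3$ and $g$ bounded in $H^1$. Since $H^1$ is an algebra, interpolation between $H^1$ and $H^4$ gives
\begin{equation}
\lVert q\rVert_1
\leqslant C\sum_{i+j\leqslant3}\lVert z\rVert_{i+1}\lVert z\rVert_{j+1}
\leqslant C\lVert z\rVert_4\lVert z\rVert_1
\leqslant C\lVert z\rVert_1.
\label{equation:q}
\end{equation}

The linear term can be computed intrinsically. For small $s$, the curves $u^s=\pi(u+sz)$ form a variation of $u$ in $N$ with initial velocity $Z$, and $\tilde X(u+sz)=X(u^s)$. At $s=0$, \eqref{equation:ricci} with $s$ in place of $t$ gives $\nabla_sV_0=\nabla Z$ and $\nabla_sV_{j+1}=\nabla\nabla_sV_j+R(Z,u_x)V_j$. Therefore
$$
\Pi(u)\,d\tilde X(u)z=\nabla_sX(u^s)\big|_{s=0}
=a\nabla^3Z+J\nabla^2Z+S\nabla Z+KZ,
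$$
where the endomorphism $K$ is a polynomial in $V_0$ and $V_1$ with coefficients smooth in $u$. As $\nabla_tZ=\Pi(u)z_t+\Pi(u)\Pi(u)_tz$, we obtain
$$
\PP_0Z=F-J'\nabla Z,
\qquad
F=KZ+\Pi(u)\bigl(q+\Pi(u)_tz\bigr).
$$
By \eqref{equation:q}, $\lVert F\rVert_1\leqslant C\lVert z\rVert_1$. When we apply \eqref{equation:comm1} to $Z$, the terms $J'\nabla^2Z$ cancel, and
$$
\PP_0\nabla Z=\nabla F+S'\nabla Z+R(u_t,u_x)Z.
$$
Thus $\lVert\PP_0Z\rVert+\lVert\PP_0\nabla Z\rVert\leqslant C\lVert z\rVert_1$. The fields $Z$ and $\nabla Z$ are bounded in $H^3$, and their time derivatives are bounded in $L^2$. So \eqref{equation:energy} applies to both, and $G=\lVert Z\rVert^2+\lVert\nabla Z\rVert^2$ satisfies $\lvert dG/dt\rvert\leqslant C\lVert z\rVert_1^2$ almost everywhere.

Finally, $z-Z=\pi(u+z)-\pi(u)-d\pi(u)z$, whence $\lVert z-Z\rVert_1\leqslant C\lVert z\rVert_1^2$. Near any time at which $z$ vanishes, we therefore have $\lVert z\rVert_1^2\leqslant4\lVert Z\rVert_1^2\leqslant CG$. By Gronwall's inequality, $z$ vanishes near that time. The set of times at which $z=0$ is thus open, closed and nonempty, and so $u=v$.
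\end{proof}

\begin{proof}[Continuity in Time]
Let $u$ be the solution constructed above. By \eqref{equation:gauss}, the fields $V_0,\dots,V_{k-1}$ and $W_k-\p_x^{k+1}u$ are smooth functions of $u,\dots,\p_x^ku$. By \eqref{equation:limit}, they are continuous in $(t,x)$ and are the uniform limits of the corresponding fields for $u^\ep$. Weak lower semicontinuity of the $L^2$-norm then shows that \eqref{equation:bound} holds for $u$ as well. Letting $t\downarrow0$, we find
$$
\limsup_{t\downarrow0}\lVert W_k(t)\rVert\leqslant\lVert W_k(0)\rVert.
$$
Since $W_k$ is weakly continuous in $L^2$, it follows that $W_k(t)\to W_k(0)$ in $L^2$. Hence $u(t)\to u_0$ in $H^{k+1}$ as $t\downarrow0$.

For any other time $t_0$, we repeat the construction with the datum $u(t_0)$. By uniqueness, the new solution coincides with $u(t_0+\cdot)$ for a short time, so $u$ is right continuous at $t_0$. Reversing time gives left continuity. Theorem~\ref{theorem:main} is proved.
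\end{proof}

\end{document}
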